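\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,paralist,times}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\Sign}{\operatorname{Sign}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sq}{\operatorname{sq}}
\newcommand{\mix}{\operatorname{mix}}
\newcommand{\sat}{\operatorname{sat}}
\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}}
\newcommand{\EXP}{\ensuremath{\mathsf{EXPTIME}}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{Computational Complexity of Total Variation Flow and\\ Nonlinear Diffusion on Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
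\maketitle

\begin{abstract}
The total variation flow on a weighted graph is a basic nonlinear diffusion, used to filter signals and to compute nonlinear spectral decompositions. Its trajectory is piecewise linear. On a path it coincides with total variation denoising, which is solvable in polynomial time on every graph. On general graphs the two differ, and the complexity of the flow has not been known.

In this paper, we determine this complexity. Deciding which of two vertices has the larger value at a given time is \EXP-complete. Hence, no polynomial-time algorithm computes the flow exactly, and this conclusion needs no complexity assumption. Computing the flow to a given number of bits is \PSPACE-complete, and it is \PSPACE-hard to approximate the eigenvector to which the normalized flow converges, even with constant error. The trajectory on $n$ vertices can have $2^{\Omega(n)}$ pieces. Large weights are necessary for these results: for polynomially bounded integer weights, we show that the whole trajectory can be computed exactly in polynomial time.

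As applications, high-accuracy simulation is also \PSPACE-complete for the diffusion process on unweighted $3$-uniform hypergraphs, and for gradient descent on a smooth convex function.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Since the work of Rudin, Osher and Fatemi~\cite{ROF}, total variation has been a standard tool for smoothing a signal without blurring its jumps. Consider an undirected graph $G=(V,E)$ with $n$ vertices and positive edge weights $w$. The \emph{total variation} of $f\in\R^V$ is
\[
J(f):=\sum_{uv\in E}w_{uv}\,|f_u-f_v| .
\]
The \emph{total variation (TV) flow} is the gradient flow $f'\in-\partial J(f)$. Explicitly, for almost every $t$,
\begin{equation}
\label{eq:flow}
f_u'(t)=\sum_{v:\,uv\in E}w_{uv}\,\sigma_{uv}(t),\qquad \sigma_{uv}=-\sigma_{vu}\in\Sign(f_v-f_u),
\end{equation}
where $\Sign(x):=\{\sgn x\}$ for $x\ne0$ and $\Sign(0):=[-1,1]$. Thus, every edge pulls its endpoints together with a constant force. Each initial vector gives a unique solution~\cite{Brezis}.

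\head{Events and Extinction Profile.} The solution is piecewise linear~\cite{BGMEC}, and we call a time at which its velocity changes an \emph{event}. The events and the jumps in velocity make up the spectral TV decomposition of $f(0)$~\cite{Gilboa,BGMEC}. On a connected graph, the flow reaches a constant vector $\bar f$ in finite time. On the last piece before that, the unit vector $(f(t)-\bar f)/\|f(t)-\bar f\|$ does not depend on $t$. It is called the \emph{extinction profile}, and is a nonlinear eigenvector of $\partial J$~\cite{ACDM,BB}.

\head{Can the Flow be Computed Efficiently?} Several facts suggest that it can.
\begin{compactitem}
\item[1.] The denoising problem $\min_f \frac12\|f-f(0)\|^2+tJ(f)$, which is one implicit Euler step of the flow, is solvable in polynomial time by parametric minimum cuts~\cite{Hochbaum,CD}.
\item[2.] On an unweighted path, this single step gives exactly $f(t)$, and there are fewer than $n$ events~\cite{SWBMW}.
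\item[3.] The flow preserves order and never increases distances, so it cannot amplify a perturbation.
\end{compactitem}
However, flow and denoising differ on general graphs~\cite{KSS}. The cost of time stepping is polynomial in the inverse of the error, and so exponential in the number of bits required. The cost of exact simulation depends on the number of events. To the best of our knowledge, it has remained open whether this number is polynomial, and whether any algorithm computes the flow in polynomial time.

\subsection{Our Contributions and Results}

We answer both questions. An instance consists of $G$, $w$, $f(0)$ and a time $t$; all numbers are rationals written in binary. \emph{Approximating} a number $x$ refers to the following promise problem: given also $\theta_0<\theta_1$, distinguish $x\le\theta_0$ from $x\ge\theta_1$.

\begin{theorem}[Complexity of TV Flow]
\label{th:main}
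The TV flow on weighted graphs has the following properties.
\begin{compactitem}
\item[1.] Deciding whether $f_u(t)>f_v(t)$ is \EXP-complete. In particular, it is not in $\mathsf{P}$.
\item[2.] Approximating $f_u(t)$ is \PSPACE-complete.
\item[3.] Computing a vector within Euclidean distance $\frac12$ of the extinction profile is \PSPACE-hard.
\item[4.] For each $N\ge1$, some instance with at most $4N+5$ vertices and numbers of $O(N^3)$ bits has at least $2^N-2$ events.
\item[5.] If the weights are integers and the maximum weighted degree is $\Delta$, then there are at most $n^5\Delta^2$ events. The whole trajectory can be computed exactly in time polynomial in $\Delta$ and the input size.
\end{compactitem}
\end{theorem}

The upper bounds are proved in Lemmas~\ref{lem:events} and~\ref{lem:pspace}, and the lower bounds in Corollary~\ref{cor:events} and Theorems~\ref{th:qbf} and~\ref{th:exact}. The fifth statement covers unweighted graphs, such as pixel grids. It also shows that the large weights in our hard instances cannot be avoided.

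The second statement transfers to two other convex dynamics, which are defined in Section~\ref{sec:other}.

\begin{theorem}[Hypergraph Diffusion and Gradient Descent]
\label{th:other}
The following are \PSPACE-complete.
\begin{compactitem}
\item[1.] Approximating a coordinate of the diffusion process on an unweighted $3$-uniform hypergraph at a given time.
\item[2.] Approximating a coordinate of the $K$-th iterate of gradient descent on a convex sum of Huber losses. Here, $K$ is given in binary, and the step size is at most the inverse of the smoothness constant.
\end{compactitem}
\end{theorem}

For $2$-uniform hypergraphs the diffusion is linear, and can be approximated in polynomial time by matrix exponentiation.

\head{Our Techniques.} The edges of $G$ are undirected, but we can make information travel one way by separating scales. Suppose a vertex with a large value is joined by a light edge to a vertex with a small value. Then the second vertex integrates the sign of the first, while the first is hardly disturbed. Two such integrators double the frequency of a square wave, and so a graph of linear size contains a clock with exponentially many ticks. Vertices that stick at zero serve as gates and memory cells, and these suffice to evaluate a quantified formula.

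Exponential time needs another idea, because the clock has exponentially small errors, while the data will be doubly exponentially small. We store the configuration of a machine in the \emph{differences} between the values in a group of vertices that move together. When a second group with identical values passes through the first, it picks up an exact piecewise linear function of these differences. The clock vertices change the force on a group only when the group holds no useful data. Hence, their errors affect the data only by a common translation.

\emph{Organization of Paper.} Section~\ref{sec:upper} gives the algorithms. Section~\ref{sec:cascade} constructs the clocks, which are used for the two reductions in Sections~\ref{sec:qbf} and~\ref{sec:exact}. Section~\ref{sec:other} proves Theorem~\ref{th:other}. A standard encoding of machines is recalled in Appendix~\ref{sec:machine}.

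\subsection{Related Work}

The closest results are those quoted above: the number of events is finite for polyhedral functionals~\cite{BGMEC}, and the flow agrees with denoising on paths~\cite{SWBMW} but not in general~\cite{KSS}.

\emph{Complexity of differential equations.} Kawamura~\cite{Kawamura} showed that solving Lipschitz differential equations to high accuracy is \PSPACE-complete. The idea of arranging a computation in layers of rapidly decreasing magnitude, so that little feedback is needed, appears in his proof. Bournez~\cite{Bournez} obtains \PSPACE-completeness with a fixed polynomial vector field, and general systems with piecewise constant derivatives have undecidable reachability~\cite{AMP}. In these works the vector field is not required to come from a convex function.

\emph{Predicting an algorithm.} It is \PSPACE-complete to predict the Lemke--Howson algorithm~\cite{GPS} or the simplex method~\cite{FS}. Online gradient descent, in which the loss changes from step to step, can also simulate polynomial space~\cite{CRW}. Balaji et al.~\cite{BKNPS} proved that value iteration with a binary horizon is \EXP-complete. As in our Section~\ref{sec:exact}, they compute with monotone averaging operations, under which the signal shrinks at every step. Our encoding of stacks is that of Siegelmann and Sontag~\cite{SS}.

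\emph{Diffusion on hypergraphs.} This process was introduced by Louis~\cite{Louis}. Chan, Tang and Zhang~\cite{CTZ} showed how the flow must be shared among tied vertices, and Ikeda et al.~\cite{IMTY} treated the process as a subgradient flow. Yoshida~\cite{Yoshida} recently solved the associated Laplacian systems in almost-linear time. Theorem~\ref{th:other} shows that the time-dependent problem is much harder, unless $\mathsf{P}=\PSPACE$.

\section{Preliminaries}
\label{sec:prelim}

All trajectories are locally Lipschitz, and statements about their derivatives hold for almost every time. We write $x_+:=\max\{x,0\}$, and $\|\cdot\|$ is the Euclidean norm.

\head{Subgradients.} For a convex function $\Psi$ and $\eta\ge0$, let $\partial_\eta\Psi(g)$ be the set of vectors $p$ such that $\Psi(x)\ge\Psi(g)+\langle p,x-g\rangle-\eta$ for all $x$. Thus, $\partial_0\Psi=\partial\Psi$. If $p=\sum_{uv\in E}w_{uv}\sigma_{uv}(\mathbf 1_u-\mathbf 1_v)$ with $|\sigma_{uv}|\le1$, then $\langle p,x\rangle\le J(x)$ for all $x$. Hence, for all $g$,
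\begin{equation}
\label{eq:eta}
p\in\partial_\eta J(g)\quad\text{for}\quad\eta=J(g)-\langle p,g\rangle .
\end{equation}
The following estimate is standard.

\begin{lemma}[Stability]
\label{lem:stable}
If $f'\in F-\partial\Psi(f)$ and $g'\in\tilde F-\partial_\eta\Psi(g)$, where $F$ and $\tilde F$ depend on time, then
\[
\|f(t)-g(t)\|\le\|f(0)-g(0)\|+\int_0^t\|F-\tilde F\|+\sqrt{2\eta t}.
\]
\end{lemma}

\begin{proof}
Let $D:=\|f-g\|$. Adding the two subgradient inequalities gives $(D^2)'\le2\eta+2\|F-\tilde F\|D$. Hence, the function $\tau\mapsto(D(\tau)^2+2\eta(t-\tau))^{1/2}$ has derivative at most $\|F-\tilde F\|$. Integrate over $[0,t]$.
\end{proof}

\head{Mirrored Instances.} An instance is \emph{mirrored} if its vertices are a \emph{ground} vertex $o$ and pairs $v^+,v^-$, and swapping the vertices in every pair preserves the weights and negates $f(0)$. By uniqueness, at all times we have $f(o)=0$ and $f(v^-)=-f(v^+)$, where $f(v)$ denotes the current value of vertex $v$.

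\section{Computing the Flow by Following its Trajectory}
\label{sec:upper}

\begin{lemma}[Exact Simulation]
\label{lem:events}
Statement 5 of Theorem~\ref{th:main} holds. Consequently, the trajectory of any instance can be computed exactly in exponential time.
\end{lemma}

\begin{proof}
Let $f$ be the current vector, and let $p$ be the element of minimum norm in $\partial J(f)$. It can be found in polynomial time by convex quadratic programming~\cite{KTK}. The derivative of $J$ at $f$ in direction $-p$ is $\max_{q\in\partial J(f)}\langle q,-p\rangle=-\|p\|^2$.

Let $h^*\in(0,\infty]$ be the first $h$ for which two adjacent vertices with different values in $f$ have equal values in $f-hp$. The function $h\mapsto J(f-hp)$ is linear on $[0,h^*]$, where it equals $J(f)-h\|p\|^2=\langle p,f-hp\rangle$. By~\eqref{eq:eta}, we have $p\in\partial J(f-hp)$ on this interval, and so the flow follows this segment.

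For small $h>0$, each level set $S$ of $f-hp$ consists of vertices with a common value of $p$. Summing~\eqref{eq:flow} over $S$ shows that $\sum_{u\in S}p_u$ is a signed sum of weights. Hence, every $p_u$ is a fraction with denominator at most $n$.

Suppose $h^*<\infty$, and let $\tilde p$ be the element of minimum norm in $\partial J(f-h^*p)$. The slope of $h\mapsto J(f-hp)$ jumps at $h^*$, so $\tilde p\ne p$. Since $p$ lies in the same convex set as $\tilde p$, we have
\[
\|p\|^2-\|\tilde p\|^2\ge\|p-\tilde p\|^2\ge n^{-4}.
\]
Initially $\|p\|^2\le n\Delta^2$, and so there are at most $n^5\Delta^2$ events.

Finally, $n!\,p$ is an integer vector and $h^*=(f_u-f_v)/(p_u-p_v)$ for some edge $uv$. Hence, each event multiplies a common denominator of the current values and the current time by an integer that is at most $2\Delta\,n!$. This gives the running time. Rational weights are made integral by rescaling time, after which $\Delta$ is at most exponential in the input size.
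\end{proof}

\begin{lemma}[Approximate Simulation]
\label{lem:pspace}
Approximating $f_u(t)$ is in \PSPACE.
\end{lemma}

\begin{proof}
Let $\Gamma:=2\sum_{uv\in E}w_{uv}$, which bounds the norm of every subgradient. Set $h:=t/K$, $x_0:=f(0)$ and $x_{k+1}:=x_k-hp_k$, where $p_k\in\partial J(x_k)$ is formed with signs in $\{-1,0,1\}$. Let $g$ be the linear interpolation with $g(kh)=x_k$. By~\eqref{eq:eta}, we have $g'\in-\partial_\eta J(g)$ for $\eta=2\Gamma^2h$. Lemma~\ref{lem:stable} gives $\|x_K-f(t)\|\le2\Gamma t/\sqrt K$. Hence, some $K$ with polynomially many bits suffices. Each $x_k-x_0$ is $h$ times an integer combination of the weights with coefficients at most $K$ in absolute value, so the iteration runs in polynomial space.
\end{proof}

\section{Embedding Cascades to Construct Clocks}
\label{sec:cascade}

We first define an idealized system in which information travels one way. We then show that the TV flow can imitate it.

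\head{Cascades.} A \emph{cascade} on $[0,T]$ has \emph{nodes} $0,1,\ldots,M$. Node $i$ has a \emph{state} $z_i(t)$ and a \emph{signal} $s_i(t)$, which is $+1$ if $z_i(t)>0$ and $-1$ otherwise. Node $0$ has $z_0\equiv1$. Each node $i\ge1$ has a rational initial state and a \emph{drift} $D_i:=\sum_{j<i}a_{ij}s_j$ with integer coefficients. It is of one of two types.
\begin{compactitem}
\item A \emph{free} node satisfies $z_i'=D_i$. (Node $0$ also counts as free.)
\item A \emph{gate} has $z_i\ge0$. It satisfies $z_i'=D_i$ when $z_i>0$, and $z_i'=(D_i)_+$ when $z_i=0$.
\end{compactitem}
We impose two rules.
\begin{compactitem}
\item[\textsf{(C1)}] If $j$ is a gate and $a_{ij}\ne0$, then $i$ is a gate and $a_{ij}>0$.
\item[\textsf{(C2)}] For $i\ge1$, we have $|D_i(t)|\ge1$ for almost every $t\in[0,T]$.
\end{compactitem}
On an interval where $D_i$ is constant, $s_i$ changes at most once. Hence, by induction, $[0,T]$ splits into at most $2^M$ intervals inside which all signals are constant.

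\subsection{Simulating a Cascade by the Flow}

Let $\kappa_i:=0$ for a free node, and $\kappa_i:=1+\sum_j|a_{ij}|$ for a gate. Let $b_{i0}:=a_{i0}+\kappa_i$, and $b_{ij}:=a_{ij}$ for $j\ge1$. Let $B$ be the least integer that is at least $10$, $T$, $2^M$, $\max_i|z_i(0)|$ and $\sum_i(\kappa_i+\sum_j|b_{ij}|)$. Given a rational $\eps\in(0,\frac1{10}]$, define
\[
\delta:=\eps B^{-(3M+3)},\qquad\lambda:=\delta^{M+1}.
\]
The \emph{embedding} of the cascade is the following mirrored instance.
\begin{compactitem}
\item For each node $i$, there are vertices $v_i^\pm$ with initial values $\pm\delta^iz_i(0)$.
\item If $b_{ij}\ne0$, then $v_i^\pm$ is joined to $v_j^{\pm\sgn b_{ij}}$ with weight $\delta^i|b_{ij}|$.
\item If $i$ is a gate, then $v_i^\pm$ is joined to the ground $o$ with weight $\delta^i\kappa_i$.
\end{compactitem}
It can be computed in polynomial time. An \emph{extension} is a mirrored instance obtained from the embedding by adding vertices, and adding edges of total weight at most $\lambda$. We say that node $i$ is \emph{correct} at a given time if either $s_i\cdot f(v_i^+)\ge\lambda$, or $i$ is a gate and $z_i=f(v_i^+)=0$.

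\begin{lemma}[Embedding a Cascade]
\label{lem:embed}
In every extension, the following hold on $[0,T]$.
\begin{compactitem}
\item[1.] Outside a set of times of measure at most $\eps$, all nodes are correct.
\item[2.] A free node $i$ is correct whenever $|z_i|\ge\eps$.
\item[3.] All values satisfy $|f(v_i^\pm)|\le3B^2$.
\end{compactitem}
\end{lemma}

\begin{proof}
Let $y_i:=\delta^{-i}f(v_i^+)$. By mirror symmetry,
\begin{equation}
\label{eq:scaled}
y_i'=\sum_{j<i}b_{ij}\sigma_{ij}-\kappa_i\sigma_i+\rho_i,\qquad
\sigma_{ij}\in\Sign\big(y_j-\sgn(b_{ij})\,\delta^{i-j}y_i\big),\quad\sigma_i\in\Sign(y_i).
\end{equation}
Here, $\rho_i$ accounts for the edges to later nodes and the added edges, and so $|\rho_i|\le2B\delta<1$. It follows that $|y_i'|\le2B$ and $|y_i|\le3B^2$ on $[0,T]$, which gives the third statement.

Let $\mu:=3B^2\delta$. Call a time \emph{faithful} for $j$ if either $s_jy_j>\mu$, or $j$ is a gate and $z_j=y_j=0$. Node $j$ is correct at such a time. In the first case, we also have $\sigma_{ij}=s_j$ for all $i>j$.

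Since $y_0\ge1-2B^2\delta>\mu$, every time is faithful for node $0$. Hence, a gate with $y_i<0$ would have $y_i'\ge2\kappa_i-\sum_j|a_{ij}|-1>0$. Therefore, $y_i\ge0$ for all gates.

Let $\eps_i$ be the measure of the set of times that are not faithful for some $j\le i$. We have $\eps_0=0$. Fix $i\ge1$, let $E_i:=|y_i-z_i|$, and consider a time that is faithful for all $j<i$.

\emph{Free node.} By \textsf{(C1)}, all inputs of $i$ are free. Hence, $y_i'=D_i+\rho_i$ and $E_i'\le2B\delta$.

\emph{Gate.} If $y_i>0$, then $\sigma_i=1$, and an input gate $j$ with $y_j=0$ has $\sigma_{ij}=-1=s_j$. Hence, $y_i'=D_i+\rho_i$. If $y_i=0$, then $\sigma_i\le1$, and such an input has $\sigma_{ij}\ge s_j$ and $a_{ij}>0$. Hence, $y_i'\ge D_i+\rho_i$. On the other hand, $z_i'\ge D_i$, with equality when $z_i>0$. Considering $y_i>z_i$ and $y_i<z_i$ separately, we get $E_i'\le2B\delta$. Moreover, at almost every time with $z_i=0$, we have $z_i'=0$, and so $D_i\le-1$ by \textsf{(C2)}. Thus, $E_i'\le2B\delta-1$ when $z_i=0<y_i$.

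At all other times, $E_i'\le3B$. Let $\beta:=\mu+3B\eps_{i-1}$. Integrating gives $E_i\le\beta$ on $[0,T]$. For a gate, it also shows that the times that are faithful for all $j<i$ and have $z_i=0<y_i$ form a set of measure at most $\beta$.

Up to a null set, any remaining time that is faithful for all $j<i$ but not for $i$ has $0<|z_i|\le\beta+\mu$. By \textsf{(C2)}, these times have measure at most $2(\beta+\mu)$ in each of the at most $B$ intervals of constant drift. Therefore,
\[
\eps_i+\mu\le\eps_{i-1}+\mu+\beta+2B(\beta+\mu)\le B^3(\eps_{i-1}+\mu).
\]
By induction, both $\eps_i$ and $\beta+\mu$ are at most $B^{3M}\mu<\eps$. This proves the first two statements.
\end{proof}

\subsection{Doubling the Frequency}

\begin{lemma}[Clocks]
\label{lem:clock}
Suppose $T=2^iP$, and $\alpha<\beta<\alpha+P$ are rational. There is a cascade with at most $2i+3$ nodes besides node $0$, all of them free, whose last node has signal $+1$ exactly on $(\alpha,\beta)+P\Z$. The state $z$ of this node satisfies $|z(t)|=\dist(t,\{\alpha,\beta\}+P\Z)$.
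\end{lemma}

\begin{proof}
Let $\sq_P$ be the derivative of $\dist(\cdot,P\Z)$, which is a square wave with period $P$. We show by induction on $i$ that, for each rational $c$, the function $\sq_P(t-c)$ is an integer combination of the signals in a cascade with at most $2i+2$ free nodes besides node $0$.

For $i=0$, this function has at most two jumps in $(0,T)$. For a jump at $t_0$, use a node with state $t-t_0$.

For $i>0$, let $c':=c+P/4$ and $\Lambda(t):=\dist(t-c',2P\Z)$. By induction, $\Lambda'$ can be used as a drift. Add two nodes with states $\Lambda-P/4$ and $\Lambda-3P/4$. The combination
\[
1-\sgn(\Lambda-P/4)+\sgn(\Lambda-3P/4)
\]
is $+1$ when $\dist(t-c',P\Z)<P/4$, and is $-1$ when this distance exceeds $P/4$. Hence, it equals $\sq_P(t-c)$ almost everywhere.

Finally, take $c:=(\alpha+\beta)/2$, and add a node with state $(\beta-\alpha)/2-\dist(t-c,P\Z)$. All drifts are $\pm1$.
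\end{proof}

We call the last node a \emph{clock} for the window $(\alpha,\beta)$ with period $P$.

\begin{corollary}[Exponentially Many Events]
\label{cor:events}
Statement 4 of Theorem~\ref{th:main} holds.
\end{corollary}

\begin{proof}
Embed a clock for the window $(0,1)$ with $P=2$, $T=2^N$ and $\eps=\frac1{10}$. Then, $M\le2N+1$ and $\log B=O(N)$. By Lemma~\ref{lem:embed}, the sign of $f(v_M^+)$ alternates along the $2^N$ times $\frac12,\frac32,\ldots,T-\frac12$. Hence, its velocity changes at least $2^N-2$ times.
\end{proof}

\section{Evaluating Quantified Formulas}
\label{sec:qbf}

\begin{theorem}[Hardness of Approximation]
\label{th:qbf}
Approximating $f_u(t)$ is \PSPACE-hard, and so is computing the extinction profile within distance $\frac12$.
\end{theorem}

We reduce from the problem of deciding a formula $Q_kx_k\cdots Q_1x_1\,\varphi$, where each $Q_i$ is a quantifier and $\varphi$ is in conjunctive normal form. Let $P_i:=2^{i+2}$ and $T:=4P_k$.

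\head{Slots and Blocks.} An \emph{$i$-block} is an interval $[jP_i,(j+1)P_i]$ with $j\in\Z$. A $0$-block $[4j,4j+4]$ is called a \emph{slot}, and its \emph{active part} is $(4j+1,4j+3)$. For a node $j$, we write $[j]:=(1+s_j)/2$ for its \emph{bit}. By Lemma~\ref{lem:clock}, the following bits are available from free nodes:
\begin{compactitem}
\item $x_i(t)$, which is $1$ in the second half of each $i$-block, for $1\le i\le k$;
\item $\mathrm{reset}_i(t)$, which is $1$ when $\dist(t,P_i\Z)<1$, for $0\le i\le k$.
\end{compactitem}
Thus, the slots of a $k$-block run through all assignments to the variables.

\begin{lemma}[Cascade for a Formula]
\label{lem:formula}
One can construct in polynomial time a cascade on $[0,T]$ with a gate $g$ such that the following holds. If the formula is false, then $z_g\equiv0$. If it is true, then $z_g>0$ on the active part of some slot in $[0,P_k]$.
\end{lemma}

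\begin{proof}
All gates start at $0$. Suppose each of $u_1,\ldots,u_r$ is a literal or the bit of an earlier gate, and is constant on every active part. For an integer $1\le h\le r$, a \emph{threshold gate} has drift
\[
2(u_1+\cdots+u_r-h)+1-6r\cdot\mathrm{reset}_0 .
\]
This drift is at most $2r-1$ on active parts, and less than $-4r$ elsewhere. Hence, the state is $0$ at the end of every slot. If $\sum_ju_j\ge h$ on the active part of a slot, then the state is positive there, and we say that the gate \emph{fires}. Otherwise, the state is $0$ throughout the slot. In particular, threshold gates compute conjunctions and disjunctions.

We construct threshold gates $g_0,\ldots,g_k$ with the following property: $g_i$ fires in some slot of an $i$-block if and only if $Q_ix_i\cdots Q_1x_1\,\varphi$ is true for the values of $x_{i+1},\ldots,x_k$ on that block. For $g_0$, we take the conjunction of one gate for each clause. If $Q_i=\exists$, we take $g_i:=g_{i-1}$.

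Suppose $Q_i=\forall$. Let $p_i$ be the conjunction of $[g_{i-1}]$ and $1-x_i$. Let $m_i$ be a gate with drift
\[
T\cdot[p_i]-1-T^2\cdot\mathrm{reset}_i .
\]
Consider an $i$-block at whose start $m_i$ has state $0$. If $p_i$ does not fire in the block, this state stays $0$. Otherwise, it rises from $0$ to $2(T-1)$ during the first active part in which $p_i$ fires. It then falls at rate at most $1$, and so stays positive until the last unit of time in the block. Since it never exceeds $T^2$, it returns to $0$ during that unit. In particular, $[m_i]$ is constant on every active part.

Let $g_i$ be the conjunction of $[g_{i-1}]$, $[m_i]$ and $x_i$. It fires in the block if and only if $g_{i-1}$ fires in both halves of the block, as required.

Take $g:=g_k$. Every bit appears with an even coefficient, so the drifts have integer coefficients in the signals. All drifts are odd, and bits of gates have positive coefficients. Hence, \textsf{(C1)} and \textsf{(C2)} hold.
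\end{proof}

To reach the extinction profile, we must preserve the answer while the clocks collapse. We switch the output off permanently, and record the answer in a race between two very slow vertices.

\begin{proof}[Proof of Theorem~\ref{th:qbf}]
Add two gates to the cascade. Gate $e$ starts at $P_k$ and has drift $-1$. Gate $q$ starts at $0$ and has drift $s_g+s_e-1$. If the formula is false, then $z_q\equiv0$; if it is true, then $z_q>0$ on an interval of length $2$. In both cases, $z_e=z_q=0$ on $[2P_k,T]$.

Embed the cascade with $\eps=\frac1{10}$. The embedding is connected; let $U$ be its vertex set. Define
\[
R:=T+3B^2|U|\,\delta^{-M}+1,\qquad\delta_*:=\frac{\lambda}{2(R+T)} .
\]
Add vertices $r^\pm$ with initial values $\pm\delta_*R$, and vertices $\tilde r^\pm$ with initial values $\pm\delta_*(R+1)$. Join $r^\pm$ to $v_q^\pm$, and $\tilde r^\pm$ to $o$, by edges of weight $\delta_*$. The result is an extension.

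\emph{Value at time $T$.} On $[0,T]$, we have $0<f(r^+)<\lambda$. Hence, whenever $q$ is correct, the velocity of $r^+$ is $\delta_*s_q$. By Lemma~\ref{lem:embed}, at time $T$,
\begin{equation}
\label{eq:race}
\frac{f(r^+)}{\delta_*}\le R-T+\tfrac15\ \text{ if the formula is false},\qquad
\frac{f(r^+)}{\delta_*}\ge R-T+3\ \text{ if it is true}.
\end{equation}
This proves the first assertion.

\emph{Switching off.} At some time in $[2P_k,T]$, both $e$ and $q$ are correct, and so $y_e=y_q=0$. They remain $0$ forever, because~\eqref{eq:scaled} and the bound on $\rho_i$ hold at all times. Indeed, $\kappa_e=2$ and $b_{e0}=1$, so $|y_e|'\le-2+1+|\rho_e|<0$ whenever $y_e\ne0$. Similarly, $\kappa_q=4$, $b_{q0}=3$ and $b_{qe}=b_{qg}=1$. Given $y_e=0$, we get $|y_q|'\le-4-1+3+1+|\rho_q|<0$ whenever $y_q\ne0$.

\emph{Extinction.} Let $f_U$ be the restriction of $f$ to $U$. After time $T$, the added edges meet $U$ only at vertices with value $0$. Hence, $-\frac12(\|f_U\|^2)'$ equals the total variation of $f$ inside $U$. This is at least $\delta^M\|f_U\|/\sqrt{|U|}$, because each vertex of $U$ is connected to $o$ by edges of weight at least $\delta^M$. Since $\|f_U\|\le3B^2\sqrt{|U|}$ at time $T$, we have $f_U=0$ from time $R-1$ onwards.

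After time $T$, both $r^+$ and $\tilde r^+$ fall at speed $\delta_*$ until they reach $0$, where they stay. The vertex $\tilde r^+$ arrives at time $R+1$. By~\eqref{eq:race}, $r^+$ arrives earlier if the formula is false, and later if it is true. The extinction profile is $(\mathbf 1_{\tilde r^+}-\mathbf 1_{\tilde r^-})/\sqrt2$ in the first case, and $(\mathbf 1_{r^+}-\mathbf 1_{r^-})/\sqrt2$ in the second. These vectors are at distance $\sqrt2>1$.
\end{proof}

\section{Simulating Machines Exactly}
\label{sec:exact}

\begin{theorem}[Hardness of Exact Computation]
\label{th:exact}
Deciding whether $f_u(t)>f_v(t)$ is \EXP-hard.
\end{theorem}

Call a map \emph{elementary} if it is a composition of rational linear maps and maps of the form $x\mapsto(x,|x_i|)$. Such a map commutes with multiplication by positive scalars. The next lemma is essentially from~\cite{SS}, and is proved in Appendix~\ref{sec:machine}.

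\begin{lemma}[Machines as Elementary Maps]
\label{lem:machine}
For every language in \EXP, there is an elementary map $\Phi:\R^k\to\R^k$ with the following property. From an input word, one can compute in polynomial time a rational $x\in[0,1]^k$ and an integer $N$ in unary, such that the first coordinate of $\Phi^{2^N}(x)$ is $1$ if the word is in the language, and $0$ otherwise.
\end{lemma}

\subsection{Computing with Mixing Operations}

We shall see that a vertex that passes through two neighbors computes one of the operations
\[
\mix^+(x,y):=\frac{4\max\{x,y\}+3\min\{x,y\}}7,\qquad\mix^-(x,y):=\frac{3\max\{x,y\}+4\min\{x,y\}}7 .
\]
A \emph{mixing circuit} has layers $0,1,\ldots,L$ of \emph{wires}. A wire in layer $j\ge1$ either copies a wire in layer $j-1$, or mixes two such wires. Even layers use $\mix^+$ and odd layers use $\mix^-$. Each wire feeds either at most two copies, or exactly one mixing operation. Observe that every layer commutes with positive scaling, and with adding a common constant to all wires.

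\begin{lemma}[Mixing Circuits are Universal]
\label{lem:mix}
For every elementary map $\Phi$, there are $c>0$ and a mixing circuit of even depth $L\ge8$ that maps $(0,x,-x)$ to $c\cdot(0,\Phi(x),-\Phi(x))$ for all $x$.
\end{lemma}

\begin{proof}
By inserting layers that only copy, we can arrange any fan-out, any parity and any sufficiently large depth. Hence, we may use $\mix^\pm$ freely, and may duplicate or discard wires. By homogeneity, the class of elementary maps for which the lemma holds is closed under composition.

Checking the cases $y\ge x$ and $y\le x$ gives
\[
A(x,y):=\mix^-\big(x,\mix^+(x,y)\big)=\frac{37x+12y}{49}.
\]
Hence, $A(A(0,x),A(y,0))=\gamma(x+y)$, where $\gamma:=37\cdot12/49^2$. With $y=0$, this also multiplies any wire by $\gamma$. Therefore, the class contains the maps $x\mapsto(x,x_i+x_j)$. Negating a coordinate amounts to swapping two wires. It follows that the class contains all integer linear maps, and hence all rational ones, since $c$ is arbitrary. Finally, $\mix^\pm(x_i,-x_i)=\pm|x_i|/7$ gives the map $x\mapsto(x,|x_i|/7)$, which can be followed by a linear map.
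\end{proof}

\subsection{Passing Data between Groups of Vertices}

Fix an \EXP-complete language, its map $\Phi$ and the corresponding circuit; these do not depend on the input word. Identify layer $L$ with layer $0$. Given $x$ and $N$, let $\xi^{(0)}:=(0,x,-x)$, and let $\xi^{(j)}$ be the vector of wire values after passing through $j$ layers cyclically. Set $T:=3L\cdot2^N$.

\head{Data Vertices.} Each wire is a vertex, and the wires in one layer form a \emph{bank}. A copy is joined to its input with weight $1$, and a mixing wire is joined to each of its inputs with weight $\frac12$. Thus, a vertex $a$ has total weight $1$ to the previous bank, and total weight $\omega_a\in[0,2]$ to the next bank. Every vertex is also joined to the ground with weight $1$. The total variation of this graph is
\[
J_0(y):=\sum_{ab}w_{ab}|y_a-y_b|+\sum_a|y_a| .
\]

\head{Intended Motion.} For $j\in\Z$, \emph{flight} $j$ is performed by bank $j\bmod L$, and has \emph{local time} $\tau:=t+2-3j$. The intended value of a vertex $a$ in this bank is $h_a(t):=(-1)^jH_a(\tau)$, where $H_a$ has period $3L$ and interpolates the following table linearly.
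\[
\begin{array}{c|ccccccccccccc}
\tau&-9&-8&-7&-6&-1&0&1&3&4&5&7&10&3L-9\\\hline
H_a&-10&0&0&-10&-10&-4&0&4&6-2\omega_a&5&5&-10&-10
\end{array}
\]
Since $L$ is even, $h_a$ is well-defined. Informally, the bank is erased at the ground during $[-8,-7]$, receives the data at $\tau=0$, and passes it on at $\tau=3$.

We describe even flights; for odd flights, negate all values. For a neighbor $b$ of $a$ in the next bank, $h_a-h_b=H_a(\tau)+H_b(\tau-3)$. From the table, within a period:
\begin{compactitem}
\item the next bank is below $a$ for $\tau\in(3,9)$, and above $a$ outside $[3,9]$;
\item by symmetry, the previous bank is below $a$ for $\tau\in(0,6)$, and above $a$ outside $[0,6]$;
\item the intended values of two adjacent data vertices differ by at least $1$, except within time $\frac12$ of their crossings.
\end{compactitem}

Define the external force that is needed for this motion:
\[
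F_a:=h_a'-\sum_bw_{ab}\sgn(h_b-h_a)+\sgn(h_a),\qquad\text{where }\sgn(0):=0 .
\]
Then, $h'\in F-\partial J_0(h)$. Each $F_a$ is a periodic step function that jumps only at integer times. The table gives two further properties.
\begin{compactitem}
\item[\textsf{(F1)}] For $\tau\in(-8,-1)$, the function $F_a+\omega_a$ is the same for all $a$ in the bank.
\item[\textsf{(F2)}] For $\tau\in(-1,4)$, we have $F_a=4-\omega_a$.
\end{compactitem}
Indeed, on the intervals $(-1,0)$, $(0,1)$, $(1,3)$ and $(3,4)$, the intended velocities are $6$, $4$, $2$ and $2-2\omega_a$, while the edges of $J_0$ exert the forces $2+\omega_a$, $\omega_a$, $\omega_a-2$ and $-2-\omega_a$.

\head{Supplying the Force.} For each bank and each integer $\ell$ with $4-3L<\ell<4$, take a clock with period $3L$ for the window $(\ell,4)$ of local time. Let $s_\ell$ be its signal. We can write
\[
F_a=c_a+\sum_\ell c_{a\ell}\,s_\ell,
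\]
where $c_{a\ell}$ is half the jump of $F_a$ at $\tau=\ell$, and $c_a$ is a rational constant. Put all the clocks in one cascade, and embed it with a constant $\eps\le\frac1{10}$ that is chosen below.

Add two mirrored copies $a^\pm$ of the data vertices, with all their weights and initial values multiplied by a number $\delta_*>0$. For each nonzero $c_{a\ell}$, join $a^\pm$ to the vertex with sign $\pm\sgn c_{a\ell}$ of the corresponding clock, with weight $\delta_*|c_{a\ell}|$. Treat $c_a$ in the same way, using node $0$. Write $y_a:=f(a^+)/\delta_*$. Initially $y=h(0)$, except that we add $\theta\xi^{(0)}$ on bank $0$, where the constant $\theta>0$ ensures $\|\theta\xi^{(0)}\|\le\frac1{200}$.

The speed of $y_a$ is at most a constant $C$, so $|y_a|\le11+CT$ on $[0,T]$. Choose $\delta_*$ with polynomially many bits such that $\delta_*(11+CT)<\lambda$, and such that the added edges have total weight at most $\lambda$. Then the instance is an extension. A correct clock exerts the force $c_{a\ell}s_\ell$ on $y_a$ \emph{exactly}, and node $0$ always exerts the force $c_a$.

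Hence, $y'\in\tilde F-\partial J_0(y)$, where $\tilde F$ is bounded by a constant, and equals $F$ outside a set of times of measure at most $\eps$. By Lemma~\ref{lem:stable}, a sufficiently small constant $\eps$ gives
\begin{equation}
\label{eq:close}
\|y(t)-h(t)\|\le\tfrac1{100}\qquad\text{for all }t\in[0,T].
\end{equation}
This error is far larger than the data. We use it only to determine the signs of edges.

\begin{lemma}[Exact Transfer]
\label{lem:transfer}
For $0\le3j\le T$, the restriction of $y(3j)$ to bank $j\bmod L$ equals $8^{-j}\theta\,\xi^{(j)}$ plus a constant vector.
\end{lemma}

\begin{proof}
The case $j=0$ holds by construction. Let $j\ge1$, and suppose that $j$ is even. For odd $j$, the same proof applies to $-y$, which exchanges $\mix^+$ and $\mix^-$. We use the local time $\tau$ of flight $j$, so that $t=3j$ corresponds to $\tau=2$.

Consider the clocks of this bank, for $\tau\in[-7.9,3.9]$. By Lemmas~\ref{lem:embed} and~\ref{lem:clock}, a clock is correct except within time $0.1$ of the ends of its window. Hence:
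\begin{compactitem}
\item the clocks with $\ell\le-8$ are correct, and have constant signals;
\item the clocks with $-7\le\ell\le-1$ are correct for $\tau\le-7.1$ and for $\tau\ge-0.9$, and by \textsf{(F1)} and \textsf{(F2)}, their coefficients $c_{a\ell}$ do not depend on $a$;
\item the clocks with $0\le\ell\le3$ have $c_{a\ell}=0$, by \textsf{(F2)}.
\end{compactitem}
In particular, $\tilde F_a=F_a$ on $[-7.9,-7.1]$ and on $[-0.9,3.9]$. The same holds for every flight in its own local time, within $t\in[0,T]$.

\head{Erasing.} We claim that all vertices in the bank have the same value at $\tau=-\frac12$. By~\eqref{eq:close}, both adjacent banks are strictly above this bank for $\tau\in[-7.9,-\frac12]$, and exert the force $1+\omega_a$ on $a$. On $[-7.9,-7.1]$, we therefore have $y_a'\in-\Sign(y_a)$. Since $|y_a|\le\frac1{100}$ there, all values are $0$ at $\tau=-7.1$. (For $j\le3$, this interval precedes $t=0$. In that case, the values are equal at $t=0$, where $-7\le\tau\le-1$.)

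On $[-7.1,-\frac12]$, the total force from node $0$, the clocks with $\ell\le-8$ and the adjacent banks does not depend on $a$, by \textsf{(F1)}. The remaining edges lead to the ground and to the clocks with $-7\le\ell\le-1$. They have the same endpoints and weights for all $a$. Hence, $y_a>y_b$ implies $y_a'\le y_b'$ within the bank, and equal values remain equal. This proves the claim.

\head{Crossing the Previous Bank.} Let $\tau\in[-\frac12,\frac12]$. By~\eqref{eq:close}, all forces on the two banks are the intended ones, except possibly on the edges between them. Until they meet, the vertices of the new bank have a common value $\beta+6\tau$, and a vertex $a$ of the previous bank has value $\alpha_a-2\tau$. The previous bank has moved rigidly since $\tau=-1$, which is time $3(j-1)$. By induction, $\alpha$ equals $8^{-(j-1)}\theta\,\xi^{(j-1)}$ plus a constant vector. Write $d_a:=\alpha_a-\beta$, so that $|d_a|\le\frac1{50}$.

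The edges between the two banks form disjoint stars. We exhibit a solution for each star; it is the only one, by Lemma~\ref{lem:stable}.

Suppose $a$ feeds one or two copies. They all meet $a$ at $\tau=d_a/8$. Afterwards they have velocity $4$, and $a$ has velocity $-2+2\omega_a\le2$. Hence, they do pass $a$, and each has value $\beta+4\tau+d_a/4$.

Suppose $b$ mixes $a_1$ and $a_2$, where $d_{a_1}\le d_{a_2}$. It meets $a_1$ at $\tau_1:=d_{a_1}/8$, and continues with velocity $5$. It meets $a_2$ at $\tau_2:=\tau_1+(d_{a_2}-d_{a_1})/7$, and continues with velocity $4$. Each $a_i$ has velocity $-1$ after it is passed. The value of $b$ is then
\[
\beta+4\tau+\tau_1+\tau_2=\beta+4\tau+\tfrac14\mix^+(d_{a_1},d_{a_2}).
\]
Therefore, at $\tau=\frac12$, the new bank holds $\frac14\cdot8^{-(j-1)}\theta\,\xi^{(j)}$ plus a constant vector.

\head{Crossing the Ground.} For $\tau\in[\frac12,\frac52]$, only the edges to the ground change sign. Each vertex has velocity $4$ until it reaches $0$, which happens near $\tau=1$, and has velocity $2$ afterwards. This halves all differences within the bank, and the bank moves rigidly on $[2,\frac52]$. The lemma follows.
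\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exact}]
The instance has $O(N)$ vertices, and is constructed in polynomial time. By Lemmas~\ref{lem:mix} and~\ref{lem:transfer}, at time $T$, bank $0$ holds a positive multiple of $(0,\Phi^{2^N}(x),-\Phi^{2^N}(x))$ plus a constant vector. Let $v$ be the vertex for the wire $0$, and let $u$ be the vertex for the first coordinate of $\Phi^{2^N}(x)$. By Lemma~\ref{lem:machine}, $f_u(T)>f_v(T)$ if the word is in the language, and $f_u(T)=f_v(T)$ otherwise.
\end{proof}

The time hierarchy theorem gives $\mathsf P\ne\EXP$, and so the proof of Theorem~\ref{th:main} is complete.

\section{Hypergraph Diffusion and Gradient Descent}
\label{sec:other}

\head{Hypergraph Diffusion.} Consider an unweighted hypergraph with values $g$ on its vertices. The \emph{range} of a hyperedge $e$ is $\max_{u\in e}g_u-\min_{u\in e}g_u$. Each hyperedge moves mass from its highest vertices to its lowest vertices, at a total rate equal to its range. The derivative $g_u'$ is the net inflow of $u$ divided by its degree~\cite{Louis,CTZ}. This is the gradient flow of the convex function $Q(g):=\frac12\sum_e\mathrm{range}(e)^2$ in the inner product weighted by the degrees~\cite{IMTY}.

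\head{Gradient Descent.} For $\zeta>0$, the Huber loss $\psi_\zeta(y)$ is $y^2/(2\zeta)$ if $|y|\le\zeta$, and $|y|-\zeta/2$ otherwise. Let $\Psi(x):=\sum_{uv\in E}w_{uv}\psi_\zeta(x_u-x_v)$ and $\Gamma:=2\sum_{uv\in E}w_{uv}$. Then, $\Psi$ is convex, and its gradient is $(\Gamma/\zeta)$-Lipschitz. We consider $x_{k+1}:=x_k-h\nabla\Psi(x_k)$ with $h\le\zeta/\Gamma$.

\begin{proof}[Proof of Theorem~\ref{th:other}]
For hardness, we show that each process reproduces a given TV flow $f(t)$ to any required number of bits, with parameters of polynomial size.

\emph{Hardness for hypergraphs.} By Lemma~\ref{lem:stable}, we may give every non-edge a tiny weight, and assume that $G$ is complete. Let $A$ be a large number. For each edge $e=uv$, add vertices $p_e$ and $q_e$ with initial values $Aw_e$ and $-Aw_e$, and hyperedges $\{u,v,p_e\}$ and $\{u,v,q_e\}$. The vertices in $V$ start at $f(0)$, and all have degree $d:=2(n-1)$. Run the diffusion for time $dt/A$.

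The largest absolute value never increases. Hence, for large $A$, all ranges and all speeds are at most $A\Gamma$. Let $R:=\|f(0)\|_\infty+\Gamma dt$. Throughout the run, the values on $V$ lie in $[-R,R]$, and each new vertex stays within $R$ of its initial value.

Suppose $A\min_ew_e>2R$. Then $p_e$ is the unique highest vertex of its hyperedge, $q_e$ is the unique lowest vertex of its hyperedge, and both ranges are within $2R$ of $Aw_e$. The first hyperedge adds mass to the lower of $u$ and $v$, and the second removes mass from the higher; ties may be split in any way. Therefore, the restriction $\hat g(\tau)$ of $g(d\tau/A)$ to $V$ satisfies $\hat g'\in\tilde F-\partial J(\hat g)$ with $\|\tilde F\|\le2n^2R/A$. By Lemma~\ref{lem:stable}, $\|\hat g(t)-f(t)\|\le2n^2Rt/A$.

\emph{Hardness for gradient descent.} Take $x_0:=f(0)$, $h:=t/K$ and $\zeta:=h\Gamma$. We have $J(x_k)-\langle\nabla\Psi(x_k),x_k\rangle\le\zeta\Gamma$. By~\eqref{eq:eta}, the linear interpolation $g$ of the iterates satisfies $g'\in-\partial_\eta J(g)$ for $\eta=3\Gamma^2h$. Lemma~\ref{lem:stable} gives $\|x_K-f(t)\|\le\Gamma t\sqrt{6/K}$.

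\emph{Membership.} A step of gradient descent does not increase distances. Hence, rounding errors only add up, and polynomially many bits suffice for $K$ steps.

For hypergraphs, use the scheme of Lemma~\ref{lem:pspace} for $Q$ in the weighted norm, and round each iterate with error at most $h^2$. Let $\Gamma'\ge1$ bound the subgradients of $Q$ on the ball of radius $\|g(0)\|+2$; it has polynomially many bits. The norm of the true solution does not increase. While the interpolation stays in the ball, Lemma~\ref{lem:stable} applies with $\eta=O(\Gamma'^2h)$ and $\|F-\tilde F\|\le h$. For a suitable exponentially small $h$, the resulting error is less than $1$, so the interpolation never leaves the ball, and the error can be made as small as required.
\end{proof}

\appendix

\section{Encoding a Machine}
\label{sec:machine}

\begin{proof}[Proof of Lemma~\ref{lem:machine}]
The language is decided within $2^N$ steps, where $N$ is polynomial in the input length, by a deterministic machine with two binary stacks. In one step, the machine reads its state and the top of each stack, which is $0$, $1$ or ``empty''. It then changes its state, and on each stack it pushes a bit, pops a bit or does nothing. It never pops an empty stack, and it never leaves the accepting or the rejecting state.

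Encode the state by indicator variables $e_q$, with the accepting state first. Encode a stack $b_1b_2\cdots b_m$ with top $b_1$ by $y:=\sum_i(2b_i+1)4^{-i}$. Then $y=0$ if the stack is empty, $y\in[\frac14,\frac12)$ if its top is $0$, and $y\in[\frac34,1)$ if its top is $1$. With $\sat(y):=y_+-(y-1)_+$, the indicators of these three possibilities are
\[
1-\sat(4y),\qquad\sat(4y)-\sat(4y-2),\qquad\sat(4y-2).
\]

A \emph{case} $\pi$ consists of a state $q$ and one possibility for each stack, with indicators $\iota_1$ and $\iota_2$. Its indicator is $\chi_\pi:=(e_q+\iota_1+\iota_2-2)_+$. Each new state variable is a sum of some of the $\chi_\pi$.

In case $\pi$, the new code of a stack is an affine function $A_\pi(y)$, which is one of $y$, $(y+2b+1)/4$ and $4y-2b-1$. It is always less than $4$, and is non-negative when $\chi_\pi=1$. Hence, the new code is
\[
\sum_\pi\big(A_\pi(y)-4(1-\chi_\pi)\big)_+ .
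\]

Finally, add a coordinate that starts at $1$ and is never changed, and use it for all constant terms. Since $y_+=(y+|y|)/2$, the resulting map $\Phi$ is elementary, and it performs one step of the machine. Take $x$ to be the code of the initial configuration.
\end{proof}

\end{document}
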